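# Spectral Properties of Distance Matrices for Sparse Classical Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue distribution of the distance matrix of the Erdős–Rényi graph with $N$ nodes is derived analytically for all mean degrees $(\log N)^{10}\le d=o(N)$. It is the free convolution of a semicircle law with the image of a semicircle law under a Chebyshev polynomial. The order of the polynomial and the weights of the two parts are given explicitly. The semicircle law known for graphs of diameter two is a special case.

## 1 Introduction

Shortest paths govern transport and communication in networks. Their lengths $\operatorname{dist}(i,j)$ are the elements of the distance matrix $D$. Its spectrum has been studied since Graham and Pollak [1] showed that for a tree it contains exactly one positive eigenvalue; see Ref. [2] for a survey.

In the Erdős–Rényi (ER) graph each pair of the $N$ nodes is linked independently with probability $p$. We write $d=Np$. The spectrum of the adjacency matrix $A$ consists of a Wigner semicircle and one isolated eigenvalue near $d$. Malarz [3] derived this for dense graphs. He also computed the spectra of $D$ for ER and growing networks, but only numerically.

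The analytical results on the ER distance spectrum known to us require diameter two. Then $D=2(J-I)-A$, where $J$ is the all-ones matrix, and the semicircle law carries over from $A$. This reduction is used, for example, by Li, Li and Wang [4]. It needs $d$ of order at least $\sqrt{N\log N}$ [5]. In sparser graphs $D$ is a nonlinear, nonlocal function of $A$.

Two other lines of work are close to ours. Arizmendi and Gaxiola [6] obtained Chebyshev polynomials of a semicircular variable for distance-$k$ graphs of trees and free products, with $k$ fixed. Cheng and Singer [7] studied nonlinear functions of inner products of independent random vectors. The spectrum of such a matrix is that of a linear part plus a free semicircular remainder [7–9]. We borrow both ideas. The theorems themselves do not apply here, since a distance depends on many overlapping paths, whose length may grow with $N$.

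Here we determine the ER distance spectrum for all $(\log N)^{10}\le d=o(N)$, including all crossovers in this range. The main step, in Sec. 2.3, combines Chen's equation for the Poisson law [10] with integration by parts for resolvents [11]. Explicit special cases are discussed in Sec. 2.5.

## 2 Results and Discussion

Let $\rho_{sc}$ be the semicircle law on $[-2,2]$. Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_l(x)=xU_{l-1}(x)-U_{l-2}(x)$, so that $U_l(2\cos t)=\sin((l+1)t)/\sin t$. Let $k$ be the largest integer with $d^k\le\frac14N\log d$, and put

$$c=\frac{d^k}{N},\qquad \sigma^2=e^{-c}(1-e^{-c})+e^{-cd},\qquad \theta=\frac{c\,e^{-2c}}{\sigma^2}\in(0,1).\tag{1}$$

Let $\rho_D$ be the empirical distribution of the eigenvalues of $D/S$, where $S=\sigma\sqrt N$.

**Theorem.** *Let $(\log N)^{10}\le d=o(N)$. The ER graph is connected with probability tending to one. The Lévy distance between $\rho_D$ and the law $\mu_N$ of*

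$$-\sqrt\theta\,U_k(s)+\sqrt{1-\theta}\,s'\tag{2}$$

*tends to zero in probability, where $s,s'$ are freely independent with law $\rho_{sc}$. The largest eigenvalue of $D$ is $(k+e^{-c}+o(1))N$ in probability.*

By Pastur's equation [12], the Stieltjes transform $m(z)=\int(x-z)^{-1}\mu_N(dx)$ solves

$$m=\int\frac{\rho_{sc}(dx)}{-\sqrt\theta\,U_k(x)-z-(1-\theta)m}.\tag{3}$$

For $d>N^{2/3}$ we have $k=1$ and $S^2\sim d$, and the diameter is two with probability tending to one. The theorem is then the semicircle law for $A$. From now on $d\le N^{2/3}$.

**Notation.** Put $c_l=d^l/N$ and $\varepsilon=\sqrt{(\log N)/d}$. For large $N$,

$$k+1\le\log N\le d^{1/10},\qquad k^4\varepsilon\le d^{-1/20},\qquad p\le\varepsilon,\qquad c_{k-1}\le\varepsilon^2.\tag{4}$$

We write $x\prec y$ if $x\le C(\log d)^Cy$ for a constant $C$. An event is *typical* if its probability is $1-O(N^{-K})$, with $K$ a large constant. The quantities averaged below are bounded by a fixed power of $N$, so complements of typical events may be ignored. The only exceptions are polynomials in the adjacency matrix, which we use only on a typical event or with a cutoff.

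For a matrix $X$, let $\langle X\rangle=N^{-1}\operatorname{Tr}X$. The operator, Frobenius and trace norms are $\|X\|$, $\|X\|_F$ and $\|X\|_1$, and $|X|_2=N^{-1/2}\|X\|_F$. The entrywise product is $\circ$.

For a function $X$ of the graph $\mathcal G$, let $\nabla_{uv}X=X(\mathcal G+uv)-X(\mathcal G)$. This vanishes if the link $uv$ is already present. The Efron–Stein inequality reads

$$\mathbb E\|X-\mathbb EX\|_F^2\le p\sum_{u<v}\mathbb E\|\nabla_{uv}X\|_F^2.\tag{5}$$

It also holds for the expectation $\mathbb E_u$ conditional on $\mathcal G-u$, with the sum restricted to the links at $u$.

### 2.1 Spectral Properties of Adjacency Matrix

Put $\hat A=(A-pJ)/\sqrt d$. Call a smooth function $\psi$ *admissible* if it is supported in $[-2,2]$ and $\|\psi^{(j)}\|_\infty=O(k^j)$ for $0\le j\le4$. By Plancherel's theorem, $\psi(x)=\int\hat\psi(t)e^{itx}dt$ with $\int|t|^j|\hat\psi(t)|\,dt=O(k^{j+1})$ for $j\le3$.

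Duhamel's formula then gives

$$\|\nabla_{uv}\psi(\hat A)\|_1=O(k^2/\sqrt d),\qquad \nabla_{uv}\psi(\hat A)=(1-A_{uv})\,\partial_{uv}\psi+O(k^3/d).\tag{6}$$

The last error is in operator norm, and

$$\partial_{uv}\psi=\frac i{\sqrt d}\int t\hat\psi(t)\int_0^1e^{irt\hat A}(e_ue_v^T+e_ve_u^T)e^{i(1-r)t\hat A}\,dr\,dt .$$

**Lemma 1.** *Typically $\|U_l(\hat A)\|\le3(l+1)$ for all $l\le k$. For admissible $\psi$, the difference $\langle\psi(\hat A)\rangle-\int\psi\,d\rho_{sc}$ tends to zero in $L^2$.*

*Proof.* We use Theorem 2.7 of Ref. [13] and the concentration bound stated before it. Consider a symmetric matrix with independent centred entries of variance at most $1/N$ and modulus at most $1/r$, where $1\le r\le N^{1/10}$. Its expected norm is at most $2+C\sqrt{\log N}/r$. The norm exceeds its mean by $t$ with probability at most $2e^{-r^2t^2/C}$.

Taking $r=\min(\sqrt d,N^{1/13})$ shows that typically $\|\hat A\|\le2+(\log N)^{-2}$. The first claim follows because $|U_l(x)|\le(l+1)e^{lt}$ for $|x|\le2\cosh t$.

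By (5) and (6), the variance of $\langle\psi(\hat A)\rangle$ is $O(k^4/N)$. For the mean we use Lindeberg's replacement method [14]. By Duhamel's formula, the $j$-th derivative of $\langle\psi(\cdot)\rangle$ in one symmetric pair of entries is $O(k^{j+1}/N)$ for $j\le3$.

The off-diagonal entries of $\hat A$ are centred, with variance $(1-p)/N$ and third absolute moment at most $1/(N\sqrt d)$. Replacing all entries one by one by those of a Gaussian Wigner matrix therefore changes the mean by $O(k^3p+k^4/\sqrt d)=o(1)$. The expected spectral distribution of the Gaussian matrix is within Kolmogorov distance $O(N^{-1/4})$ of $\rho_{sc}$ [15], and $\psi$ has total variation $O(k)$. ∎

### 2.2 Spectral Properties of Neighbourhood Matrices

Let $\Gamma_l(X)$ be the set of nodes within distance $l$ of a set $X$. Let $B_l(i,j)=\mathbf 1[\operatorname{dist}(i,j)\le l]$ and $F_l=J-B_l$, so that $D=\sum_{l\ge0}F_l$.

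A superscript $u$ refers to the graph $\mathcal G-u$, and its matrices are padded with a zero row and column. This is an ER graph on $N-1$ nodes. The proofs of Lemmas 1–3 apply to it with the same $k$.

The next lemma is the standard description of neighbourhood growth (cf. [5]).

**Lemma 2.** *Typically, for all sets $X$ of one or two nodes and all $l\le k$,*

$$|\Gamma_l(X)|=(1+O(\varepsilon))\,N\,(1-e^{-|X|c_l}).\tag{7}$$

*Typically also $|\Gamma_{k+1}(a)|=(1-o(1))N$ for all $a$, and the diameter is at most $k+2$. For $u\ne a$,*

$$\mathbb P(\operatorname{dist}(u,a)>k+1)\le e^{-(1-O(\varepsilon))d(1-e^{-c})}+O(N^{-K}).\tag{8}$$

*Proof.* Explore the graph from $X$, and let $m_l$ be the number of nodes at distance $l$. Given the previous steps, $m_l$ is binomial with parameters $N-|\Gamma_{l-1}(X)|$ and $1-(1-p)^{m_{l-1}}$.

For $l<k$ its mean is, inductively, $(1+O(c_l))\,d\,m_{l-1}$. Chernoff's bound adds a relative error $O(\sqrt{(\log N)/d^l})$. These errors sum to $O(\varepsilon)$, so $m_l=(1+O(\varepsilon))|X|d^l$. One more step gives (7) for $l=k$.

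Since $cd>\frac14\log d$, we have $pm_k\to\infty$. The following step therefore leaves $o(N)$ nodes unreached. Finally, $\operatorname{dist}(u,a)>l+1$ exactly when $u$ has no link to $\Gamma^u_l(a)$. Taking $l=k$ gives (8), and taking $l=k+1$ gives the diameter. ∎

For $u\ne a$, let $Q_l(u,a)$ be the number of links from $u$ to $\Gamma_{l-1}^u(a)$, and let $Q_l(u,u)=0$. Off the diagonal, $F_l=\mathbf 1[Q_l=0]$.

If $c_{l-1}\le\varepsilon^2$, then given a typical $\mathcal G-u$ the entry $Q_l(u,a)$ is binomial with mean $(1+O(\varepsilon))c_l$. If also $c_l\le\log d$, all entries of $Q_l$ are typically $O(\log N)$. Put $\hat Q_l=d^{-l/2}(Q_l-c_lJ)$.

**Lemma 3.** *There is a typical event $\Omega$ such that, with $\|X\|_*=(\mathbb E\,\mathbf 1_\Omega|X|_2^2)^{1/2}$,*

$$\|d^{-l/2}B_l-U_l(\hat A)\|_*\prec k^2\varepsilon+\sqrt{c_l}\qquad(1\le l\le k),\tag{9}$$

$$\|\hat Q_k-U_k(\hat A)\|_*\prec k^2\varepsilon.\tag{10}$$

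*Proof.* Let $\Omega$ be the event on which the typical estimates above hold. Put $b_l=d^{-l/2}B_l$ and $b_{-1}=0$.

Let $2\le l\le k$. If $\operatorname{dist}(u,a)\le l-2$, then $(AB_{l-1})(u,a)=\deg u$. Otherwise no path of length at most $l-1$ from a neighbour of $u$ to $a$ passes through $u$, so $(AB_{l-1})(u,a)=Q_l(u,a)$. Hence $AB_{l-1}-dB_{l-2}-Q_l$ vanishes outside the support of $B_{l-2}$, and its entries are $O(\varepsilon d)$.

The entries of $pJB_{l-1}$ are $(1+O(\varepsilon))c_l$. Together these facts give

$$\|\hat Q_l-\hat Ab_{l-1}+b_{l-2}\|_*\prec\varepsilon .$$

For $l=1$ the left side is zero.

Off the diagonal $Q_l-B_l=(Q_l-1)_+$. A binomial variable $\xi$ satisfies $\mathbb E(\xi-1)_+^2\le(\mathbb E\xi)^2$. Therefore $\|\hat Q_l-b_l\|_*=O(\sqrt{c_l}+\varepsilon)$.

We have shown that $b_l=\hat Ab_{l-1}-b_{l-2}+E_l$ with $\|E_l\|_*\prec\varepsilon+\sqrt{c_l}$. The solution of this recurrence is

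$$b_l=U_l(\hat A)+\sum_{j=1}^lU_{l-j}(\hat A)E_j ,$$

and Lemma 1 gives (9). For $\hat Q_k$ the last error has norm $\prec\varepsilon$, while $\sqrt{c_{k-1}}\le\varepsilon$. This gives (10). ∎

### 2.3 Nonlinear Part of Neighbourhood Matrices

We now subtract from $\mathbf 1[Q_h=0]$ its best affine approximation under the Poisson law. The remainder turns out to act as a semicircular variable free from $\hat A$.

Let $h\in\{k,k+1\}$ with $h\ge2$, and put $\gamma=c_h$ and $q=e^{-\gamma}$. Assume

$$1/\log d\le\gamma\le\log d,\qquad q\prec\sigma^2 .$$

Then $c_{h-1}\le\varepsilon^2$, $q\ge1/d$, $d^2\le N\log d$ and $d/\log d\le qN\prec S^2$. Define

$$f(m)=\mathbf 1[m=0]-q+q(m-\gamma),\qquad \tau^2=q(1-q)-\gamma q^2 .$$

Let $F=F_h$. Let $R(u,a)=f(Q_h(u,a))$ for $u\neq a$, and $R(u,u)=0$.

**Proposition.** *Let $\varphi_1$ and $\psi$ be admissible, with $\varphi_1$ real. Fix $z$ with $\operatorname{Im}z>0$, and put $G=(F/S+\varphi_1(\hat A)-z)^{-1}$ and $Y=G\psi(\hat A)$. Then $\operatorname{Var}\langle G\rangle\to0$ and*

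$$S^{-1}\,\mathbb E\langle RY\rangle=-\frac{\tau^2}{\sigma^2}\,\mathbb E\langle G\rangle\,\mathbb E\langle Y\rangle+o(1).\tag{11}$$

*Proof.* The norms of $G$ and $Y$ are always $O(1)$. Fix a node $u$ and write $\nabla_v=\nabla_{uv}$. Let $\bar{\mathbb E}$ denote expectation combined with averaging over $v\ne u$.

**Step 1: estimates for one row.** For $a\neq u$ put $T_a=\Gamma^u_{h-1}(a)$ and $\xi_a=Q_h(u,a)$. Lemma 2, applied to $\{a\}$, $\{b\}$ and $\{a,b\}$, shows that typically

$$|T_a|=(1+O(\varepsilon))d^{h-1},\qquad |T_a\cap T_b|=O(\varepsilon d^{h-1})\quad(a\ne b).$$

Hence for $t,t'\in[0,1]$ and $a\ne b$,

$$\mathbb E_ut^{\xi_a}=(1+O(\gamma\varepsilon))e^{-\gamma(1-t)},\qquad \mathbb E_ut^{\xi_a}t'^{\,\xi_b}=(1+O(\gamma\varepsilon))e^{-\gamma(2-t-t')}.\tag{12}$$

In particular $\mathbb E\|F\|_F^2=O(qN^2)$.

Let $g(m)=q-\int_0^1t^me^{-\gamma t}dt$, so that $|g|\le1$. Integration by parts shows that $g$ solves Chen's equation

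$$f(m)=m\,g(m-1)-\gamma g(m),$$

where the first term is zero for $m=0$.

Put $g_a=g(\xi_a)$ and $g'_a=g(\xi_a+1)-g(\xi_a)$, with $g_u=g_u'=0$. Both $g_a^2$ and $g_a'^2$ are at most $2q^2+2\int_0^1t^{2\xi_a}e^{-2\gamma t}dt$. Since $1-t^2+2t\ge1$ on $[0,1]$, Eq. (12) gives

$$\mathbb E_ug_a=O(q\gamma\varepsilon),\qquad\mathbb E_u(g_a^2+g_a'^2)=O(q),\qquad\mathbb E_ug_a^2g_b^2=O(q^2)\quad(a\ne b).\tag{13}$$

Thus the vector $\mathbf g=(g_a)$ satisfies $\mathbb E\|\mathbf g\|^4\prec S^4$.

Let $Z$ be a matrix or a column vector determined by $\mathcal G-u$, with $\|Z\|=O(1)$ and $\|Z\|_F^2=O(N\varepsilon^2)$. We claim that

$$\mathbb E\|\mathbf g^TZ\|^2\prec S^2k^4\varepsilon^2.\tag{14}$$

By (13), the conditional mean of $\mathbf g$ contributes $O(Nq^2\gamma^2\varepsilon^2)$. Next, $\nabla_vg_a=(1-A_{uv})B^u_{h-1}(v,a)g'_a$. By (5), the conditional variance is at most $p\,\mathbb E_u\|B^u_{h-1}\operatorname{diag}(g')Z\|_F^2$.

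By Lemmas 1 and 3, $B^u_{h-1}=d^{(h-1)/2}(V_1+V_2)$. Here $V_1,V_2$ are determined by $\mathcal G-u$, and on a typical event $\|V_1\|=O(k)$ and $\mathbb E\|V_2\|_F^2\prec Nk^4\varepsilon^2$. By (13), the conditional variance is therefore

$$O\big(\gamma q\,(\|V_1\|^2\|Z\|_F^2+\|V_2\|_F^2\|Z\|^2)\big).$$

This proves (14).

**Step 2: adding a link.** Let $P_v(b,j)=\mathbf 1[\operatorname{dist}(b,v)+\operatorname{dist}(u,j)\le h-1]$. A shortest path uses a new link at most once. If $P_v(b,j)=P_v(j,b)=1$, the triangle inequality forces $F(b,j)=0$. Hence, exactly,

$$\nabla_vF=-\Delta_v,\qquad\Delta_v=F\circ P_v+F\circ P_v^T.$$

Let $w_v$ be the vector $\mathbf g$ with its entries outside $T_v$ set to zero. Put $x_v=\|\Delta_v\|_F/S$ and $y_v=\|w_v\|/S$. Then

$$\bar{\mathbb E}x_v^2\prec k/d,\qquad\bar{\mathbb E}y_v^4\prec d^{-2}.\tag{15}$$

For the first bound, symmetry allows us to average over $u$ as well. Each pair $(b,j)$ has $P_v(b,j)=1$ for $O(hd^{h-1})$ pairs $(u,v)$. So $\bar{\mathbb E}\|\Delta_v\|_F^2=O(qhd^{h-1})$. The second bound follows from (13), because $q|T_v|\ge1/2$ and hence $\mathbb E_u\|w_v\|^4=O(q^2|T_v|^2)$.

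Equations (5), (6), (15) and the resolvent identity give, for real $t$,

$$\mathbb E\|X-\mathbb E_uX\|_F^2\prec k^4+t^2\qquad\text{for }X=Ge^{it\hat A}.\tag{16}$$

The nonzero rows of $F\circ P_v$ lie in $\Gamma_{h-1}(v)$, so $\Delta_v$ has rank $O(d^{h-1})$. Therefore

$$|\nabla_v\langle G\rangle|=O\big(N^{-1}(d^{(h-1)/2}x_v+k^2/\sqrt d)\big).$$

Now (5) gives $\operatorname{Var}\langle G\rangle\prec k/d+k^4/N$, which tends to zero.

**Step 3: integration by parts.** Put $p'=p/(1-p)$. For $v\in T_a$ and any function $\Phi$ of the graph, conditioning on all other links shows that

$$\mathbb E_u\big[\big(A_{uv}g(\xi_a-1)-p'(1-A_{uv})g_a\big)\Phi\big]=p'\,\mathbb E_u[g_a\nabla_v\Phi].$$

Sum this over $v\in T_a$. The factor of $\Phi$ on the left becomes

$$f(\xi_a)+\big(\gamma-p'(|T_a|-\xi_a)\big)g_a,$$

and the coefficient of $g_a$ is typically $\prec\varepsilon$ in modulus.

Take $\Phi=Y_{au}$ and sum over $a$. By symmetry $\mathbb E\langle RY\rangle=\mathbb E\sum_aR(u,a)Y_{au}$. Since $\|Ye_u\|=O(1)$, and $v\in T_a$ is equivalent to $a\in T_v$, we obtain

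$$S^{-1}\mathbb E\langle RY\rangle=\frac{p'}S\sum_{v\ne u}\mathbb E\,w_v^T(\nabla_vY)e_u+o(1).\tag{17}$$

Under a Hermitian perturbation of norm $x$, the first-order expansion of $G$ has remainder $O(\min(x,x^2))$. Together with (6), this gives

$$\nabla_vY=\frac1SG\Delta_vY+(1-A_{uv})\big(G\,\partial_{uv}\psi-G\,\partial_{uv}\varphi_1\,Y\big)+O\big(x_v^{3/2}+k^4/d\big).\tag{18}$$

By (15) and Hölder's inequality, the remainder contributes to (17) at most

$$Cd\,\bar{\mathbb E}\big[y_v(x_v^{3/2}+k^4/d)\big]\prec k^{3/4}d^{-1/4}+k^4d^{-1/2}=o(1).$$

In the same way, replacing $1-A_{uv}$ by $1$ costs $\prec k^2p^{3/4}=o(1)$.

**Step 4: the middle term of (18).** Its contribution is an integral over $r$ and $t$, with weights $|t\hat\psi(t)|$ and $|t\hat\varphi_1(t)|$, of expressions

$$\frac{p'}{S\sqrt d}\sum_v\big(w_v^TXe_u\,X'_{vu}+w_v^TXe_v\,X'_{uu}\big).$$

Here $X=Ge^{irt\hat A}$ and $\|X'\|=O(1)$.

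By the Cauchy–Schwarz inequality, the first part is $O\big(pd^{-1/2}(\sum_vy_v^2)^{1/2}\big)$. Its expectation is $\prec N^{-1/2}$.

In the second part, $\sum_vw_v^TXe_v=\mathbf g^T\zeta(X)$, where $\zeta_a(X)=\sum_{v\in T_a}X_{av}$. We have $\|\zeta(X)\|=O(d^{(h-1)/2}\|X\|_F)$. Apply (14) to the unit vector in the direction of $\zeta(\mathbb E_uX)$, and apply (16) to $X-\mathbb E_uX$. Since $pd^{h/2-1}=\sqrt{\gamma/N}$, the second part has expected modulus $\prec k^2\varepsilon+(k^2+|t|)N^{-1/2}$.

After integration the total is $\prec k^4\varepsilon+k^4N^{-1/2}=o(1)$.

**Step 5: the term with $F\circ P_v^T$.** The nonzero columns of this matrix lie in $\Gamma_{h-1}(v)$. Put $\beta_v^2=\sum_{j\in\Gamma_{h-1}(v)}|Y_{ju}|^2$. Then $\beta_v=O(1)$ and $\bar{\mathbb E}\beta_v^2=O(d^{h-1}/N)\prec1/d$. By Hölder's inequality, the contribution to (17) is at most

$$Cd\,\bar{\mathbb E}[y_vx_v\beta_v]\prec k^{1/2}d^{-1/4}=o(1).$$

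**Step 6: the term with $F\circ P_v$.** Suppose $F(b,j)=1$ and $\operatorname{dist}(u,j)=l$. Then a path of length at most $h-1-l$ from $v$ to $b$ must avoid $u$. The contribution to (17) is therefore the expectation of

$$\frac{p'}{S^2}\sum_{l=0}^{h-1}\mathbf g^T(G\circ K_l)F\eta_l,\qquad K_l=B^u_{h-1}B^u_{h-1-l}.\tag{19}$$

Here $\eta_l$ is $Ye_u$ restricted to the nodes at distance $l$ from $u$. We have $\|F\eta_l\|^2\le C\sum_{j\in\Gamma_l(u)}\sum_bF(b,j)$. Averaging over $u$ gives $\mathbb E\|F\eta_l\|^2\prec S^2d^l$.

Let $\kappa_l=K_l/d^{h-1-l/2}$ for $l\ge1$, and let $\kappa_0$ be the off-diagonal part of $K_0/d^{h-1}$. All entries of these matrices are $O(\varepsilon)$. For $l\ge1$ they are $O(d^{-l/2})$, and for $l=0$ we use the bound on $|T_a\cap T_b|$.

For any $X$ we can write

$$X\circ K_l=\sum_v\operatorname{diag}(B^u_{h-1}e_v)\,X\,\operatorname{diag}(B^u_{h-1-l}e_v).$$

The Cauchy–Schwarz inequality and (7) then give $\|X\circ\kappa_l\|=O(\|X\|)$.

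Thus (14) applies to $Z=(\mathbb E_uG)\circ\kappa_l$. The difference $G\circ\kappa_l-Z$ has norm $O(\min(1,\varepsilon\|G-\mathbb E_uG\|_F))$. By (16), the fourth moment of this norm is $\prec k^4\varepsilon^2$. Hence

$$\big(\mathbb E\|\mathbf g^T(G\circ\kappa_l)\|^2\big)^{1/2}\prec S(k^2\varepsilon+k\sqrt\varepsilon).$$

Since $pd^{h-1}=\gamma$, all the $\kappa_l$ together contribute $\prec k^2\sqrt\varepsilon=o(1)$ to (19).

Only the diagonal of $K_0$ is left. We have $g_aF(a,u)=g(0)F(a,u)$ and $p'|T_a|=(1+O(\varepsilon))\gamma$. Up to $o(1)$ in $L^1$, this last term is

$$\frac{\gamma g(0)}{S^2}\,Y_{uu}\sum_{a\ne u}F(a,u)G_{aa}.$$

By (16), replacing $G_{aa}$ by $\mathbb E_uG_{aa}$ costs $\prec k^2/\sqrt{qN}$. By (12) with $t=t'=0$,

$$\mathbb E\Big|\sum_{a\ne u}(F(a,u)-q)\,\mathbb E_uG_{aa}\Big|^2\prec qN+q^2N^2\varepsilon .$$

So $F(a,u)$ may be replaced by $q$, at a cost $\prec(qN)^{-1/2}+\sqrt\varepsilon$. Using (16) again, we restore $G_{aa}$. All these costs are $o(1)$.

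Since $\gamma qg(0)=-\tau^2$, the result is $-(\tau^2/\sigma^2)\,\mathbb E[Y_{uu}\langle G\rangle]+o(1)$. Symmetry in $u$ and the variance bound of Step 2 give (11). ∎

### 2.4 Spectral Properties of Distance Matrix

We now prove the theorem. By Lemma 2, typically the graph is connected and $D=\sum_{l\le k+1}F_l$. All row sums of $D$ are then $(k+e^{-c}+o(1))N$. The largest eigenvalue lies between the smallest and the largest row sum, which proves the last claim.

Passing to subsequences, we may assume that one of the following cases holds for all $N$:

- **(A)** $c\ge1/\log d$. Take $h=k$; here $k\ge2$.
- **(B)** $c\le(\log d)/d$. Take $h=k+1$.
- **(C)** $(\log d)/d<c<1/\log d$.

The assumptions of Sec. 2.3 hold in cases (A) and (B).

**Negligible levels.** We have $\sigma^2\ge ce^{-2c}\ge cd^{-1/2}$, and typically $|\sum_{l<k}B_l|_2=O(d^{(k-1)/2})=o(S)$. The levels $l<k$ thus contribute a multiple of $J$ and a negligible error.

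In cases (A) and (C) the right side of (8) is $o(\sigma^2)$. In case (A) its first term is at most $e^{-d/(3\log d)}$. In case (C) we have $\sigma^2\ge(\log d)/(2d)$. That term is then at most $d^{-2+o(1)}$ if $cd\ge2\log d$, and at most $(1+o(1))/d$ otherwise. So in both cases $\mathbb E|F_{k+1}|_2^2=o(S^2)$ and $e^{-cd}=o(\sigma^2)$.

It follows from (1) that $\theta\to1$ in case (C), and that $\tau^2/\sigma^2=1-\theta+o(1)$ in case (A). The latter relation also holds in case (B), where $c\to0$ and $\gamma\to\infty$.

**Cutoffs.** Fix $\delta>0$ and $z$ with $\operatorname{Im}z\ge2$. Choose smooth functions $\chi,\chi_1$ with values in $[0,1]$ and compact support in $(-2,2)$. We require $\int(1-\chi)\,d\rho_{sc}<\delta$, and $\chi_1=1$ on the support of $\chi$.

Put $\varphi=-\sqrt\theta\,U_k$. The function $\chi_1\varphi$ is admissible, by the trigonometric formula for $U_k$. Define

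$$H=\begin{cases}F_k/S&\text{in case (A)},\\ F_{k+1}/S+(\chi_1\varphi)(\hat A)&\text{in case (B)},\\ (\chi_1\varphi)(\hat A)&\text{in case (C)},\end{cases}\qquad G=(H-z)^{-1}.$$

In cases (B) and (C), Eq. (9) gives $\|(F_k-J)/S-\varphi(\hat A)\|_*\to0$. So in every case $D/S-H$ is the sum of two matrices. One has rank at most $1+N\langle1-\chi(\hat A)\rangle$, and the other has $|\cdot|_2\to0$ in probability.

By interlacing, the resolvent identity and Lemma 1, the Stieltjes transform of $\rho_D$ equals $\langle G\rangle+O(\delta)+o(1)$ in probability. Moreover $\operatorname{Var}\langle G\rangle\to0$. This follows from the Proposition or, in case (C), from Lemma 1 applied to $(\chi_1\varphi-z)^{-1}+z^{-1}$.

**The self-consistent equation.** Put $\bar m=\mathbb E\langle G\rangle$, $\omega=z+(1-\theta)\bar m$ and $\psi=\chi/(\varphi-\omega)$. The function $\psi$ is admissible because $\operatorname{Im}\omega\ge2$. We claim that

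$$\mathbb E\langle\psi(\hat A)\rangle=\mathbb E\langle\chi(\hat A)G\rangle+o(1).\tag{20}$$

In case (C) this is immediate, since $\omega-z\to0$. In the other cases we use the identity

$$F_h=R+qJ-q(Q_h-\gamma J)-q(1+\gamma)I.$$

Divide it by $S$. The last term tends to zero in norm. The term with $J$ has trace norm $qN/S=o(N)$.

In case (A) the third term equals $-\sqrt\theta\,\hat Q_k$, which (10) allows us to replace by $\varphi(\hat A)$. In case (B) it is negligible, since its expected squared $|\cdot|_2$ norm is $O(\gamma q)=o(1)$. There $\varphi(\hat A)$ is supplied by the definition of $H$, because $\psi\chi_1=\psi$.

In both cases, by (11),

$$\begin{aligned}\mathbb E\langle\psi(\hat A)\rangle&=\mathbb E\langle\psi(\hat A)(H-z)G\rangle\\&=S^{-1}\mathbb E\langle RG\psi(\hat A)\rangle+\mathbb E\langle\psi(\hat A)(\varphi(\hat A)-z)G\rangle+o(1)\\&=\mathbb E\langle\psi(\hat A)(\varphi(\hat A)-\omega)G\rangle+o(1).\end{aligned}$$

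This is (20). Lemma 1 now gives

$$\bar m=\int\frac{\rho_{sc}(dx)}{\varphi(x)-z-(1-\theta)\bar m}+O(\delta)+o(1).$$

As a function of $\bar m$ in the closed upper half-plane, the integral has Lipschitz constant at most $1/4$. Comparison with (3) yields $\bar m=m(z)+O(\delta)+o(1)$, with an absolute constant in $O(\delta)$.

Letting $\delta\to0$, the Stieltjes transforms of $\rho_D$ and $\mu_N$ differ by $o(1)$ in probability whenever $\operatorname{Im}z\ge2$. The laws $\mu_N$ have second moment one, so they are tight. Along any subsequence on which they converge, $\rho_D$ has the same limit in probability. This proves the theorem. ∎

### 2.5 Shapes of the Distance Spectrum

For fixed $k$, the theorem gives the following sequence of shapes as $d$ increases.

1. Let $d^{k+1}/N=\log d-\log\log d+t$ with $t$ fixed. Then $\theta\to1/(1+e^{-t})$. As $t$ grows, the limit law moves from the semicircle to the law of $-U_k(s)$.

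2. Let $d=N^\alpha$ with $\frac1{k+1}<\alpha<\frac1k$. Then $\theta\to1$, and the spectrum of $D/d^{k/2}$ converges to the law of $-U_k(s)$. For $\frac13<\alpha<\frac12$ this is the reflected Marchenko–Pastur density
$$\frac1{2\pi}\sqrt{\frac{3+\lambda}{1-\lambda}},\qquad-3<\lambda<1 .$$

3. Let $k\ge2$ and $d^k/N\to c\in(0,\infty)$. Then $\theta\to c/(e^c-1)$, and both parts of (2) are present.

4. If $c\to\infty$, then $\theta\to0$ and the semicircle returns. The cycle then repeats with $k-1$ in place of $k$.

For $d=N^{o(1)}$ the order $k$ diverges. By the Riemann–Lebesgue lemma, $U_k(s)$ then converges in law to $\sin\Theta'/\sin\Theta$. Here $\Theta$ has density $\frac2\pi\sin^2t$ on $(0,\pi)$, and $\Theta'$ is independent and uniform on $(0,2\pi)$. This law has unbounded support.

The theorem also determines the numbers $n_+$ and $n_-$ of positive and negative eigenvalues of $D$ in regime 2. The limit law has no atom, so in probability

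$$\frac{n_+-n_-}N\to-\frac2\pi\int_0^\pi\sin^2t\;\operatorname{sgn}\sin((k+1)t)\,dt=\begin{cases}0,&k\text{ odd},\\[4pt] \dfrac1\pi\tan\dfrac\pi{k+1}-\dfrac1{k+1},&k\text{ even}.\end{cases}$$

For even $k$ the limit is positive. Graham and Lovász asked whether any graph has $n_+>n_-$, and Azarija [16] gave the first examples. In these ranges of $\alpha$ almost every ER graph is an example. For $k=2$ the fraction of positive eigenvalues tends to $\frac13+\frac{\sqrt3}{2\pi}$.

## 3 Summary

The distance spectrum of ER graphs was derived for all $(\log N)^{10}\le d=o(N)$. It consists of a principal eigenvalue near $(k+e^{-c})N$ and a bulk with law (2) on the scale $\sigma\sqrt N$.

The Chebyshev part comes from the number of short paths between two nodes. The semicircular part comes from the fact that the distance records only whether such a path exists. Their balance oscillates with $d$, and the bulk is in general not a semicircle.

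The exponent $10$ was not optimized. Degrees between the connectivity threshold $\log N$ and $(\log N)^{10}$ are not covered, nor are the growing networks of Ref. [3].
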